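\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sfh}{\mathsf{h}}
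\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Lip}[1]{\norm{#1}_{\mathrm{Lip}}}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title[Lowest Landau level dynamics of Coulomb fermions]{Lowest Landau level dynamics of 2D Coulomb fermions in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider spin-polarized electrons on a two-dimensional torus, with a constant magnetic field, a bounded external potential and the unscreened repulsion $1/|x|$. We prove that the projection on the lowest Landau level describes their dynamics when the ratio $\kappa$ of the Coulomb energy to the cyclotron energy is small. For initial data in that level with bounded energy per area, the local states of the full and projected evolutions are at average trace distance at most $\kappa^{1/2-o(1)}$ at any fixed time, uniformly in the particle number and in the area. We also construct the thermodynamic limit of the projected Coulomb dynamics. The main tool is a propagation estimate for extensive observables, which remains useful although the drift velocity has no bound uniform in the volume.
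\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The fractional quantum Hall effect~\cite{Lau,Jain} occurs in planar electron gases placed in a strong perpendicular magnetic field. Take the magnetic length as the unit of distance, and the Coulomb energy at that distance as the unit of energy. Then $N$ spin-polarized electrons obey $i\partial_t\psi=H\psi$ with
\begin{equation}\label{eq:H}
H=\sum_{j=1}^N\left(\frac1\kappa\LL_j+V(x_j)\right)+\sum_{j<k}w(x_j-x_k),\qquad
\LL=\frac12\left(-i\nabla+\frac{x^\perp}{2}\right)^2-\frac12 ,
\end{equation}
where $w(x)=1/|x|$. The eigenvalues of $\LL$ are $0,1,2,\dots$, and the mixing parameter $\kappa$ is proportional to the inverse square root of the field strength. Most of the theory, including that of collective excitations~\cite{GMP}, is based not on $H$ but on
\begin{equation}\label{eq:H0}
H_0=P^{\otimes N}HP^{\otimes N},
\end{equation}
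where $P$ projects on the lowest Landau level $\ker\LL$. Our aim is to justify this replacement for the time evolution, in the regime where it is used: the number of electrons per flux quantum is of order one and the sample is arbitrarily large compared to any function of $\kappa$. The limit model is then strongly correlated and has no small parameter.

For fixed $N$, the limit $\kappa\to0$ is ordinary perturbation theory. At positive density, a formal first order computation predicts about $\kappa^2N$ electrons in higher levels. One thus expects the two wave-functions to be nearly orthogonal when $N\gg\kappa^{-2}$, and only local quantities can be compared. This requires a control on the propagation of errors, which the Coulomb potential obstructs in two ways. At short distance it is not square integrable, and it couples infinitely many Landau levels, in which the density is unbounded. At long distance, an electron drifts with velocity $\nabla^\perp w*\rho$, where $\rho$ is the density of the others. Since $|\nabla w|=|x|^{-2}$ is not integrable, this velocity can be as large as the logarithm of the size of the sample. What helps is that $\nabla^2w$ is integrable at infinity, so that neighbouring electrons drift almost together.

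In the physics literature, corrections to~\eqref{eq:H0} are computed as formal expansions in $\kappa$~\cite{PN,SR,SM}. Rigorous reductions to interacting lowest Landau level models were obtained by Lewin and Seiringer~\cite{LS} and by Seiringer and Yngvason~\cite{SY}. They concern the low-lying spectrum for short-range potentials, and are not uniform in $N$. Large $N$ results are known in mean-field regimes, where the limit is a classical theory: see~\cite{LSY} for ground states and~\cite{PR} for the Hartree dynamics. For lattice systems with bounded short-range interactions, projected dynamics are justified uniformly in the volume in~\cite{ADHH,GYSH,YL}, by means of Lieb--Robinson bounds~\cite{LR}.

Such bounds are not available for~\eqref{eq:H}. In the continuum they are known for smeared interactions~\cite{GNRS,HLS} and, without smearing, for smooth finite-range potentials in one dimension~\cite{LLS}. The long-range lattice bounds of~\cite{TW} need a summable interaction. Closest to our problem, Bachmann and De Nittis~\cite{BDN} construct the infinite-volume dynamics for exponentially decaying interactions written in a frame of magnetic coherent states; see~\cite{DN1,DN2} for further developments in the non-interacting case. We are not aware of a previous volume-uniform derivation of the dynamics of~\eqref{eq:H0} from~\eqref{eq:H}, even with screening, nor of a construction of its thermodynamic limit without screening. We prove both.

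As regards the method, we show that the true state nearly solves the projected equation, and conclude with a stability estimate in the spirit of Dobrushin~\cite{Dob}. The weight of the higher Landau levels is bounded by the conserved energy and enters as a source term, as in the Hartree analysis of P\'erice and Rougerie~\cite{PR}. Here stability is needed for a quantum many-body flow. We measure it with a variant of the quantum Lipschitz constant of~\cite{DMTL}, whose growth under lattice dynamics is studied in~\cite{DMRS}. The new points are a second seminorm, which detects only the gradient of a potential, and a propagation estimate whose rate is \emph{sublinear} in the drift velocity.

\section{Main results}

\subsection{Model and scaling}

\begin{notation}[\textbf{Model}]\mbox{}\\
Let $\T=\R^2/L\Z^2$, where $L^2/2\pi$ is a positive integer. We write $|x-y|$ for the distance on $\T$, and $\av{x}=1+|x|$. Unless otherwise indicated, space integrals are over $\T$. The one-body space $\HH\simeq L^2(\T)$ consists of the locally square integrable functions on $\R^2$ which are invariant under the magnetic translations $u\mapsto e^{-iz^\perp\cdot x/2}u(x-z)$ for $z=(L,0)$ and $z=(0,L)$. The projection $P$ on $\hh=\ker\LL$ has rank $L^2/2\pi$, and we set $Q=1-P$. The kernel of $P$ is the magnetic periodization of the planar kernel $P_\infty$, which has modulus $(2\pi)^{-1}e^{-|x-y|^2/4}$. Hence
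\begin{equation}\label{eq:P}
|P(x,y)|\le Ce^{-|x-y|^2/4}.
\end{equation}
The Coulomb potential, with a uniform neutralizing background, is
\[
w(x)=\frac1{L^2}\sum_{q\in(2\pi/L)\Z^2\setminus\{0\}}\frac{2\pi}{|q|}e^{iq\cdot x}.
\]
The potential $V$ is any bounded real measurable function on $\T$. We define $H$ on $\bigwedge^N\HH$ as the form sum~\eqref{eq:H}, and $H_0$ on $\bigwedge^N\hh$ by~\eqref{eq:H0}.\hfill$\diamond$
\end{notation}

\begin{notation}[\textbf{Initial data and local distance}]\label{not:data}\mbox{}\\
Fix $E>0$. We call \emph{admissible} a density matrix $\Gamma$ on $\bigwedge^N\hh$, for some $N\le L^2/2\pi$, such that
\[
\Tr[H_0\Gamma]\le EL^2 .
\]
Its full and projected evolutions are
\[
\Gamma_\kappa(t)=e^{-itH}\Gamma e^{itH},\qquad \Gamma_0(t)=e^{-itH_0}\Gamma e^{itH_0}.
\]
For a disc $B=B(x,\ell)$, let $\mathcal A(B)$ be the set of bounded self-adjoint operators on the fermionic Fock space $\FF(L^2(B))$ which conserve the particle number. They act on $\FF(\HH)$ in the usual way. The trace distance between the restrictions to $B$ of two $N$-particle states is
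\[
d_\ell(\Gamma,\Gamma';x)=\sup\left\{\Tr[O(\Gamma-\Gamma')]\ :\ O\in\mathcal A(B(x,\ell)),\ \norm O\le1\right\}.
\]
Constants $C$ depend only on $E$ and $\norm V_\infty$, with further dependencies shown by subscripts.\hfill$\diamond$
\end{notation}

\subsection{Results}

Our first theorem has no restriction relating $\kappa$ to the size of the system.

\begin{theorem}[\textbf{Validity of the lowest Landau level projection}]\label{th:main}\mbox{}\\
For every $\ell>0$ there are $L_\ell$ and $C_\ell$ such that, for all $L\ge L_\ell$, all admissible $\Gamma$, all $0<\kappa\le 1/e$ and all $t\in\R$,
\begin{equation}\label{eq:main}
\frac1{L^2}\int d_\ell\big(\Gamma_\kappa(t),\Gamma_0(t);x\big)\dd x\le C_\ell\,\kappa^{1/2}\exp\left(C(1+|t|)\,|\log\kappa|^{4/5}\right).
\end{equation}
\end{theorem}

The right side is $\kappa^{1/2-o(1)}$ for $|t|\ll|\log\kappa|^{1/5}$. We do not claim that the exponent $1/2$ is optimal; formal perturbation theory suggests $1$.

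Next we let $L\to\infty$. Call \emph{local} an observable $O\in\mathcal A(B(0,\ell))$ on the plane, for some $\ell$, and let $O_x$ be its magnetic translate by $x$. For $L>2\ell$ this is also an observable on the torus, which depends only on $x\in\T$. We set
\[
\omega_\Gamma(O)=\frac1{L^2}\int\Tr[O_x\Gamma]\dd x .
\]

\begin{theorem}[\textbf{Thermodynamic limit of the projected dynamics}]\label{th:thermo}\mbox{}\\
Let $V=0$ and let $\Gamma^L$ be admissible, with $E$ fixed, along a sequence $L\to\infty$. Assume that $\omega_{\Gamma^L}(O)\to\omega(O)$ for every local $O$. Then for every $t\in\R$ and every local $O$ the limit
\[
\omega_t(O)=\lim_{L\to\infty}\omega_{\Gamma^L_0(t)}(O)
\]
exists, and depends on the sequence only through $\omega$. Moreover $\omega_{\Gamma^L_{\kappa_L}(t)}(O)\to\omega_t(O)$ whenever $\kappa_L\to0$, however slowly.
\end{theorem}

Since $\Gamma^L_0(t)$ is again admissible, $\omega\mapsto\omega_t$ is a flow on the set of such limit states.

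\begin{remark}[\textbf{On the assumptions}]\mbox{}\\
The normalized trace on $\bigwedge^N\hh$ has pair density $c\,(P(x,x)P(y,y)-|P(x,y)|^2)$ with $0\le c\le1$. Since $w$ has mean zero and $P(x,x)$ is constant up to $O(e^{-L^2/4})$, its energy is $O(L^2)$. Ground states and Gibbs states of $H_0$ have lower energy, and remain admissible after a bounded change of $V$. The theorem thus covers such quenches, at any filling of the lowest level.

The bound~\eqref{eq:main} is a spatial average. It holds at every point if $V$ and $\Gamma$ are invariant under a group of magnetic translations with $1$-dense orbits. Indeed, $d_\ell$ at any point is then at most $d_{\ell+1}$ at any other point.\hfill$\diamond$
\end{remark}

The proofs compare both evolutions with that of a projected Hamiltonian $H^R$, whose interaction is cut off at a distance $R$. There are two ingredients.

\smallskip
\noindent$\bullet$ Tested against Lipschitz observables, the true state solves the equation of $H^R$ up to an error $\kappa^{1/2}\log R+R^{-1/2}$ per unit area. Only the conservation of energy is used, so that no propagation bound for $H$ is needed.

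\smallskip
\noindent$\bullet$ The flow of $H^R$ multiplies Lipschitz seminorms by at most $e^{C(1+|t|)(\log R)^{4/5}}$. A direct Gr\"onwall argument would give $R^{C|t|}$, which beats the gain $R^{-1/2}$ after a finite time.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} introduces the seminorms, splits the Coulomb potential into scales and derives the a priori bounds. Section~\ref{sec:local} replaces local observables by observables of the lowest Landau level. The first ingredient above is proved in Section~\ref{sec:source} and the second in Section~\ref{sec:stab}, which ends with the proofs of the two theorems.

\section{Landau level fields and the Coulomb energy}\label{sec:prelim}

\subsection{Lipschitz observables}

We split the annihilation field on $\FF(\HH)=\FF(\hh)\otimes\FF(\hh^\perp)$ as
\[
\Psi(x)=a(x)+b(x),\qquad a(x)=\int P(x,y)\Psi(y)\dd y .
\]
Then $\{a(x),a^*(y)\}=P(x,y)$, so that $\norm{a(x)}\le C$. Moreover
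\begin{equation}\label{eq:repro}
a(x)=\int P(x,y)a(y)\dd y,\qquad \int b^*(y)P(y,x)\dd y=0 .
\end{equation}
For a real function $f$ we write
\[
n(f)=\int f\,\Psi^*\Psi,\qquad \rho(f)=\int f\,a^*a,\qquad \sfh(f)=\int f\,b^*b,\qquad \sft(f)=\int f\,b^*a .
\]
Thus $n=\rho+\sfh+\sft+\sft^*$ and $\norm{\rho(f)}\le C\norm f_1$. The number of excited electrons is $N_b=\sfh(1)$, and $K=\sum_j\LL_j\ge N_b$. For an even function $u$ we set
\[
W[u]=\frac12\iint u(x-y)\Psi^*(x)\Psi^*(y)\Psi(y)\Psi(x)\dd x\dd y ,
\]
and we denote by $W_0[u]$ the same expression with $a$ in place of $\Psi$. Expressions containing $b$ or $\Psi$ are understood as quadratic forms. We write $\av X=\av{\psi,X\psi}$ for expectations of operators. Mixed states are covered by taking $\psi=\Gamma^{1/2}$ and the Hilbert--Schmidt scalar product.

\begin{definition}[\textbf{Seminorms}]\mbox{}\\
Let $\fA$ be the set of self-adjoint operators on the finite-dimensional space $\FF(\hh)$ which commute with $\rho(1)$. We identify $A\in\fA$ with $A\otimes1$, which commutes with $b$, $b^*$, $K$ and the particle number. We set
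\[
\alpha(A)=\sup_x\norm{[a(x),A]},\qquad \beta(A)=\sup_{\norm{\nabla f}_1\le1}\norm{[\rho(f),A]},\qquad \Lip A=\alpha(A)+\beta(A),
\]
the second supremum being over real $f\in W^{1,1}(\T)$. It is finite by Poincar\'e's inequality.\hfill$\diamond$
\end{definition}

A constant potential causes no transition between Landau levels. The next lemma makes this quantitative.

\begin{lemma}[\textbf{Transitions between levels}]\label{lem:t}\mbox{}\\
Let $g\in W^{1,1}(\T)$ be real and $k(y,y')=(g(y)-g(y'))P(y,y')$. For any operator $X$ independent of $y$,
\begin{equation}\label{eq:k}
\int g(y)b^*(y)Xa(y)\dd y=\iint k(y,y')b^*(y)Xa(y')\dd y\dd y' .
\end{equation}
Moreover, for $A\in\fA$,
\begin{equation}\label{eq:t}
\begin{gathered}
\norm{\sft(g)}\le C\norm{\nabla g}_1,\qquad \norm{[\sft(g),A]}\le C\alpha(A)\norm{\nabla g}_1,\\
\norm{[n(g),A]}\le C\Lip A\norm{\nabla g}_1 .
\end{gathered}
\end{equation}
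\end{lemma}

\begin{proof}
Identity~\eqref{eq:k} follows from~\eqref{eq:repro}. The operator $\int k(y,y')b^*(y)\dd y$ has norm at most $\norm{k(\cdot,y')}_2$. The embedding $W^{1,1}(\T)\subset L^2(\T)$ holds uniformly in $L$. Applied to $(g-g(y'))e^{-|\cdot-y'|}$, it gives
\[
\norm{k(\cdot,y')}_2\le C\int\big(|g(y)-g(y')|+|\nabla g(y)|\big)e^{-|y-y'|}\dd y .
\]
We integrate in $y'$ and use
\begin{equation}\label{eq:BV}
\iint|g(y)-g(y')|e^{-|y-y'|}\dd y\dd y'\le C\norm{\nabla g}_1 .
\end{equation}
With $X=1$ in~\eqref{eq:k} this proves the first two bounds. The third follows since $[\sfh(g),A]=0$.
\end{proof}

\subsection{Decomposition of the potential}

We use a Gaussian version of the decomposition of Fefferman and de la Llave~\cite{FL}. Let $g_r(x)=L^{-2}\sum_qe^{-r^2|q|^2/2}e^{iq\cdot x}$ be the periodized Gaussian of mass one and width $r$, and let $g_{r,x}=g_r(\cdot-x)$. With $c_0=2\sqrt\pi$, comparing Fourier coefficients gives
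\[
w=2c_0\int_0^\infty\left(g_r*g_r-L^{-2}\right)\dd r .
\]
For $R\ge1$ we define
\[
w_1=2c_0\int_0^1g_r*g_r\dd r,\qquad u_R=2c_0\int_1^R\left(g_r*g_r-L^{-2}\right)\dd r,\qquad w^R=w_1+u_R .
\]
From now on $v=\log R$, and $R\ge e$ unless stated otherwise. We have $|g_r*g_r-L^{-2}|\le L^{-2}\sum_{q\ne0}e^{-r^2|q|^2}\le Cr^{-2}$, and $\norm{\nabla^jg_r}_1\le Cr^{-j}$ for $j=1,2$. For $r\le1$ we also have $g_r*g_r(x)\le Cr^{-2}e^{-|x|^2/4r^2}$. Hence, with $Y(x)=e^{-|x|}/|x|$,
\begin{equation}\label{eq:w}
\begin{gathered}
0\le w_1\le CY,\qquad g_1*g_1\le CY,\\
\norm{u_R}_\infty\le C,\qquad \norm{\nabla u_R}_1\le Cv,\qquad \norm{\nabla^2u_R}_1\le C .
\end{gathered}
\end{equation}
The truncated projected Hamiltonian and its flow on $\fA$ are
\[
H^R=\rho(V)+W_0[w^R],\qquad \tau^R_t(A)=e^{itH^R}Ae^{-itH^R}.
\]

Let $\delta_{r,x}=n(g_{r,x})-N/L^2$ be the charge fluctuation at scale $r$. On the $N$-particle space,
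\[
\sum_{j\ne k}\left(g_r*g_r-L^{-2}\right)(x_j-x_k)=\int\delta_{r,x}^2\dd x-N\left(g_r*g_r(0)-L^{-2}\right).
\]
For every $R\ge1$ we therefore have
\begin{equation}\label{eq:split}
H=\frac K\kappa+n(V)+W[w_1]+W[u_R]+c_0\int_R^\infty\!\!\int\delta_{r,x}^2\dd x\dd r+c_{R,N,L},
\end{equation}
where $c_{R,N,L}$ is a number of size $O(N+N^2/L^2)$.

\subsection{A priori bounds}

\begin{lemma}[\textbf{Consequences of energy conservation}]\label{lem:energy}\mbox{}\\
Let $\Gamma$ be admissible and $0\le\kappa\le1$. In the state $\Gamma_\kappa(t)$, for all $t$,
\[
\av K\le C\kappa L^2,\qquad \int_1^\infty\!\!\int\av{\delta_{r,x}^2}\dd x\dd r\le CL^2 .
\]
\end{lemma}

\begin{proof}
We have $\av H=\Tr[H_0\Gamma]\le EL^2$. Apply~\eqref{eq:split} with $R=1$, and use $W[w_1]\ge0$ and $N\le L^2/2\pi$. For $\kappa=0$ the state stays in $\bigwedge^N\hh$, where $K=0$, and the same argument applies.
\end{proof}

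The field $b$ is unbounded. The following consequence of the Pauli principle is all we need to control it. The proof uses local exclusion, as in~\cite{DL,LuS}.

\begin{lemma}[\textbf{Pairs of excited electrons}]\label{lem:pairs}\mbox{}\\
For every $N$-particle state $\psi$ in the form domain of $K$,
\[
\iint Y(x-y)\norm{b(y)b(x)\psi}^2\dd x\dd y\le C\av K .
\]
\end{lemma}

\begin{proof}
Expanding $\psi$ in an occupation number basis of $\FF(\hh)$, we may assume that $\psi\in\bigwedge^m\hh^\perp$. Let $\pi=-i\nabla+x^\perp/2$ and $\mathcal T=\sum_j\norm{\pi_j\psi}^2$. On $\hh^\perp$ we have $1\le\pi^2\le3\LL$, so it suffices to bound $\sum_{j\ne k}\av{Y(x_j-x_k)}$ by $C\mathcal T$.

Let $\square_z$ be the square of side $s\le1$ centered at $z$, and $n_z$ the number of particles in it. In a suitable gauge the vector potential is bounded by $1$ on $\square_z$, so that $|\pi u|^2\ge\frac12|\nabla u|^2-|u|^2$ there. The first $n$ Neumann eigenvalues of $\square_z$ add up to at least $cs^{-2}n(n-1)$. We split the configuration space according to which particles lie in $\square_z$ and use antisymmetry, to obtain
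\[
\sum_j\norm{\one_{\square_z}(x_j)\pi_j\psi}^2+\av{n_z}\ge cs^{-2}\av{n_z(n_z-1)}.
\]
Integration in $z$ yields $\int\av{n_z(n_z-1)}\dd z\le Cs^4\mathcal T$. Two points at distance at most $s/2$ both lie in $\square_z$ for a set of $z$ of measure at least $s^2/4$. Hence
\[
\sum_{j\ne k}\av{\one_{|x_j-x_k|\le\sigma}}\le C\sigma^2\mathcal T\qquad\text{for }\sigma\le\tfrac12 .
\]
With $s=1$ we also have
\[
\sum_{j,k}\av{e^{-|x_j-x_k|}}\le C\iint e^{-|z-z'|}\av{n_zn_{z'}}\dd z\dd z'\le C\int\av{n_z^2}\dd z\le C\mathcal T .
\]
We conclude with $Y(x)\le\int_0^{1/2}\one_{|x|\le\sigma}\,\sigma^{-2}\dd\sigma+2e^{-|x|}$.
\end{proof}

\section{Local observables and their projections}\label{sec:local}

Let $J:\FF(\hh)\to\FF(\HH)$ be the inclusion. To $O\in\mathcal A(B)$ we associate $O^0=J^*OJ\in\fA$. The two have the same expectation in lowest Landau level states.

\begin{proposition}[\textbf{Projection of local observables}]\label{prop:local}\mbox{}\\
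Let $L\ge L_\ell$, $B=B(x,\ell)$ and $O\in\mathcal A(B)$ with $\norm O\le1$. Then, for every $y$ and in every state,
\begin{equation}\label{eq:local}
\norm{[a(y),O^0]}\le C_\ell e^{-|y-x|},\qquad \abs{\av{O-O^0}}\le C_\ell\av{\sfh(\one_B)}^{1/2}.
\end{equation}
If the points of $\Lambda\subset\T$ are at mutual distance at least $1$, and $O_x\in\mathcal A(B(x,\ell))$ with $\norm{O_x}\le1$ for $x\in\Lambda$, then
\begin{equation}\label{eq:sum}
\Big\lVert\sum_{x\in\Lambda}O_x^0\Big\rVert_{\mathrm{Lip}}\le C_\ell .
\end{equation}
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1: commutators.} We have $[a(y),O^0]=J^*[a(y),O]J$, and $O$ commutes with the fields outside $B$. The norm is thus at most $2\norm{\one_BP(\cdot,y)}_2\le C_\ell e^{-|y-x|}$. Summing over $\Lambda$ gives the bound on $\alpha$ in~\eqref{eq:sum}. Since $O_x^0$ commutes with $\rho(1)$, we may subtract any constant $f(x')$ from $f$ in $[\rho(f),O^0_x]$. Averaging over $x'\in B(x,1/2)$,
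\[
\norm{[\rho(f),O_x^0]}\le C_\ell\int_{B(x,1/2)}\int|f(y)-f(x')|e^{-|y-x'|}\dd y\dd x' .
\]
These discs are disjoint, so that~\eqref{eq:BV} gives the bound on $\beta$.

\medskip
\noindent\textbf{Step 2: expectations.} On the plane, $\one_BP_\infty\one_B$ is diagonal in the angular momentum basis centered at $x$, and has norm $1-e^{-\ell^2/2}$. The difference with $\one_BP\one_B$ tends to zero in Hilbert--Schmidt norm as $L\to\infty$. Hence $\one_BQ\one_B\ge c_\ell>0$ on $L^2(B)$ for $L\ge L_\ell$. It follows that $\mathcal S=QL^2(B)$ is closed, and that the projection on $\mathcal S$ is bounded above by $c_\ell^{-1}Q\one_BQ$.

Let $\Pi$ project on the states with no particle in $\mathcal S$. By the above, $1-\Pi\le c_\ell^{-1}\sfh(\one_B)$. Since $L^2(B)\subset\hh\oplus\mathcal S$, the operator $O$ acts only on the factor $\FF(\hh\oplus\mathcal S)$, and $O^0$ is its partial expectation in the vacuum of $\mathcal S$. Thus $\Pi(O-O^0)\Pi=0$, and $|\av{O-O^0}|\le4\norm{(1-\Pi)\psi}$.
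\end{proof}

\section{Approximate equation for the true dynamics}\label{sec:source}

We now show that $H$ and $H^R$ act almost identically on Lipschitz observables, in states which satisfy the a priori bounds.

\begin{proposition}[\textbf{Source term}]\label{prop:source}\mbox{}\\
Let $\psi$ be a normalized $N$-particle state such that, for some $0\le\varepsilon\le C$,
\[
\av K\le\varepsilon L^2,\qquad \int_1^\infty\!\!\int\norm{\delta_{r,x}\psi}^2\dd x\dd r\le CL^2 .
\]
Then for all $A\in\fA$ and $R\ge e$,
\[
\abs{\av{[H-H^R,A]}}\le C\left(v\,\varepsilon^{1/2}+R^{-1/2}\right)L^2\Lip A .
\]
\end{proposition}

\begin{proof}
We use~\eqref{eq:split}, and write $\alpha=\alpha(A)$, $\beta=\beta(A)$. The operator $K$ and the functions of $N$ or of $\rho(1)$ commute with $A$, and can be discarded. We will often use $\int\norm{b(y)\psi}^2\dd y=\av{N_b}\le\varepsilon L^2$.

\medskip
\noindent\textbf{Step 1: external potential.} We have $[n(V)-\rho(V),A]=\int V\,(b^*[a,A]+[a^*,A]b)$. Its expectation is bounded by $2\norm V_\infty\alpha\int\norm{b(y)\psi}\dd y\le C\alpha\varepsilon^{1/2}L^2$.

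\medskip
\noindent\textbf{Step 2: short distances.} Write $Z=\Psi(y)\Psi(x)=Z_0+Z_1+Z_2$, where $Z_j$ collects the terms with $j$ factors $b$. Let $e_1=\norm{b(x)\psi}+\norm{b(y)\psi}$ and $e_2=\norm{b(y)b(x)\psi}$. Anticommuting $b$ to the right, we find
\begin{gather*}
\norm{Z_0}\le C,\qquad \norm{Z_1\psi}\le Ce_1,\qquad \norm{Z_2\psi}=e_2,\\
\norm{[Z_0,A]}\le C\alpha,\qquad \norm{[Z_1,A]\psi}\le\alpha e_1,\qquad [Z_2,A]=0 .
\end{gather*}
Since $\av{[Z^*Z,A]}=2i\operatorname{Im}\av{Z\psi,[Z,A]\psi}$, and likewise for $Z_0$,
\[
\abs{\av{[Z^*Z-Z_0^*Z_0,A]}}\le C\alpha(e_1+e_2)(1+e_1).
\]
By~\eqref{eq:w} and Lemma~\ref{lem:pairs}, $\iint w_1\le CL^2$ and $\iint w_1(e_1^2+e_2^2)\le C\varepsilon L^2$. The Cauchy--Schwarz inequality then gives
\[
\abs{\av{[W[w_1]-W_0[w_1],A]}}\le C\alpha\varepsilon^{1/2}L^2 .
\]

\medskip
\noindent\textbf{Step 3: intermediate distances.} Up to discarded terms,
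\[
W[u_R]-W_0[u_R]=c_0\int_1^R\!\!\int\left(\no{n(g_{r,x})^2}-\no{\rho(g_{r,x})^2}\right)\dd x\dd r ,
\]
where the colons denote normal ordering. Fix $r\ge1$ and $x$. Let $g=g_{r,x}$, $\sfp=\rho(g)$, $\sfh=\sfh(g)\ge0$ and $\sft=\sft(g)$. Expanding $n(g)=\sfp+\sfh+\sft+\sft^*$, we get
\[
\no{n(g)^2}-\no{\sfp^2}=\no{\sfh^2}+2\sfh\sfp+I+I^*,
\]
where
\[
I=\int g(y)b^*(y)(X+2\sfh)a(y)\dd y,\qquad X=2\sfp+\sft+\sft^* .
\]
The first term commutes with $A$. For the second, $\sfh$ commutes with $\sfp$ and $A$, so that
\[
\abs{\av{[\sfh\sfp,A]}}\le\av\sfh\norm{[\sfp,A]}\le Cr^{-1}\beta\av\sfh .
\]
The integral of this in $x$ is at most $Cr^{-1}\beta\varepsilon L^2$.

For $I$ we use Lemma~\ref{lem:t}. It gives $\norm X\le C$, $\norm{[X,A]}\le C\alpha$ and, as $\sfh$ commutes with $a$ and $A$,
\[
[I,A]=\iint k(y,y')b^*(y)\Big([X,A]a(y')+X[a(y'),A]+2[a(y'),A]\sfh\Big)\dd y\dd y' .
\]
Let $j_r(y)=\int|g_r(y)-g_r(y')|e^{-|y-y'|}\dd y'$, so that $\norm{j_r}_1\le C/r$ by~\eqref{eq:BV}. Then
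\begin{equation}\label{eq:I}
\abs{\av{[I,A]}}\le C\alpha\big(1+\norm{\sfh(g_{r,x})\psi}\big)\int j_r(y-x)\norm{b(y)\psi}\dd y .
\end{equation}
For $r\ge1$, the function $g_r$ is an average of translates of $g_1$. We also have $\sfh(g)^2\le\no{\sfh(g)^2}+\sfh(g^2)$, because $QgQgQ\le Qg^2Q$. By convexity, \eqref{eq:w} and Lemma~\ref{lem:pairs},
\begin{align*}
\int\norm{\sfh(g_{r,x})\psi}^2\dd x&\le\int\norm{\sfh(g_{1,x})\psi}^2\dd x\\
&\le\iint g_1*g_1(y-z)\norm{b(z)b(y)\psi}^2\dd y\dd z+\norm{g_1}_2^2\av{N_b}\le C\varepsilon L^2 .
\end{align*}
By the Cauchy--Schwarz and Young inequalities, the integral of~\eqref{eq:I} in $x$ is at most $Cr^{-1}\alpha\varepsilon^{1/2}L^2$. The same holds for $I^*$. Integrating over $r\in[1,R]$, this step contributes at most $Cv\,\varepsilon^{1/2}L^2\Lip A$.

\medskip
\noindent\textbf{Step 4: large distances.} By~\eqref{eq:t}, $\norm{[\delta_{r,x},A]}\le Cr^{-1}\Lip A$. Hence
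\begin{align*}
\int_R^\infty\!\!\int\abs{\av{[\delta_{r,x}^2,A]}}\dd x\dd r&\le C\Lip A\int_R^\infty\!\!\int\frac{\norm{\delta_{r,x}\psi}}r\dd x\dd r\\
&\le C\Lip A\,L\left(\int_R^\infty\frac{L^2}{r^2}\dd r\right)^{1/2}=CR^{-1/2}L^2\Lip A .\qedhere
\end{align*}
\end{proof}

\section{Stability for the projected flow}\label{sec:stab}

\subsection{A Lipschitz estimate}

The following bound involves no state, and is uniform in $L$.

\begin{proposition}[\textbf{Propagation of Lipschitz seminorms}]\label{prop:Lip}\mbox{}\\
For all $A\in\fA$, $R\ge e$ and $t\in\R$,
\[
\Lip{\tau_t^R(A)}\le\exp\left(C(1+|t|)\,v^{4/5}\right)\Lip A,\qquad v=\log R .
\]
\end{proposition}

The drift, whose speed can be of order $v$, transports commutators without amplifying them. To exploit this we average them over a length $\lambda$, with an exponential weight as in the Combes--Thomas method~\cite{CT}. Transport then costs only $v/\lambda$.

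\begin{lemma}[\textbf{Transport with an operator-valued potential}]\label{lem:transport}\mbox{}\\
Let $\mathcal X$ be $\T$ or $\T\times\T$, and let $\PP$ be an orthogonal projection on $L^2(\mathcal X)$ with $|\PP(\xi,\xi')|\le Ce^{-|\xi-\xi'|^2/4}$. Let $\Phi(\xi)$ be a measurable family of self-adjoint operators on $\FF(\hh)$ with $\norm{\Phi(\xi)-\Phi(\xi')}\le Cv\av{\xi-\xi'}$. For $\lambda\ge1$, $\xi_0\in\mathcal X$ and an operator-valued function $F$, set
\[
|F|_{\xi_0}=\sup_{\norm\chi=1}\left(\int_{\mathcal X}e^{-|\xi-\xi_0|/\lambda}\norm{F(\xi)\chi}^2\dd\xi\right)^{1/2}.
\]
Assume that $\PP F_t=F_t$ and
\begin{equation}\label{eq:transport}
\partial_tF_t=i[H^R,F_t]+i\PP(\Phi F_t)+\Sigma_t .
\end{equation}
Then $\norm{F_t(\xi_0)}\le C|F_t|_{\xi_0}$ and, for $t\ge0$,
\[
|F_t|_{\xi_0}\le|F_0|_{\xi_0}+\int_0^t\left(\frac{Cv}\lambda|F_s|_{\xi_0}+|\Sigma_s|_{\xi_0}\right)\dd s .
\]
\end{lemma}

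\begin{proof}
The first bound follows from $F_t=\PP F_t$ and the Cauchy--Schwarz inequality. For the second, let $f_t(\xi)=F_t(\xi)e^{itH^R}\chi$, an element of $L^2(\mathcal X;\FF(\hh))$. The operator
\[
G=[\PP,[\PP,\Phi]]=\PP\Phi(1-\PP)+(1-\PP)\Phi\PP
\]
is self-adjoint on this space. The commutator $[\PP,\Phi]$ has kernel $\PP(\xi,\xi')(\Phi(\xi')-\Phi(\xi))$, so that $\norm{G(\xi,\xi')}\le Cve^{-2|\xi-\xi'|}$. Since $\PP f_t=f_t$, we have $\PP\Phi f_t=(\Phi-G)f_t$ and
\[
\partial_tf_t=i(H^R+\Phi-G)f_t+\Sigma_te^{itH^R}\chi .
\]
The weight $\theta(\xi)=e^{-|\xi-\xi_0|/\lambda}$ commutes with $H^R+\Phi$, and satisfies
\[
|\theta(\xi)-\theta(\xi')|\le\lambda^{-1}|\xi-\xi'|\,e^{|\xi-\xi'|/2}\sqrt{\theta(\xi)\theta(\xi')} .
\]
Schur's test gives $|\av{f_t,[\theta,G]f_t}|\le Cv\lambda^{-1}\lVert\sqrt\theta f_t\rVert^2$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\lVert\sqrt\theta f_t\rVert^2\le\frac{Cv}\lambda\lVert\sqrt\theta f_t\rVert^2+2\lVert\sqrt\theta f_t\rVert\,|\Sigma_t|_{\xi_0}.
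\]
We integrate and take the supremum over $\chi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lip}]
We treat $t\ge0$, the other case being identical. Write $A_t=\tau_t^R(A)$, $\alpha=\alpha(A_t)$ and $\beta=\beta(A_t)$. Removing an electron changes the field everywhere, whereas moving one does not. We therefore first close the estimate on the neutral operators $T(x,y)=a^*(x)a(y)$. Set
\[
F_t(x,y)=[T(x,y),A_t],\qquad \gamma=\sup_{x,y}\frac{\norm{F_t(x,y)}}{\av{x-y}} .
\]
For any fixed operator $X$, the Jacobi identity gives
\begin{equation}\label{eq:Jacobi}
\partial_t[X,A_t]=i\big[H^R,[X,A_t]\big]+i\big[[X,H^R],A_t\big].
\end{equation}

\medskip
\noindent\textbf{Step 1: the potential.} Let $\phi(y)=V(y)+\rho(w^R(y-\cdot))$. The anticommutation relations and~\eqref{eq:repro} give
\begin{align}
[a(x),H^R]&=\int P(x,y)\phi(y)a(y)\dd y,\label{eq:aH}\\
[T(x,y),H^R]&=\iint P(x',x)P(y,y')\,a^*(x')\big(\phi(y')-\phi(x')\big)a(y')\dd x'\dd y' .\label{eq:TH}
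\end{align}
We split $w^R=w_1+u_R$ and use~\eqref{eq:w}. Commutators with the part $w_1$ are estimated by $\gamma$, and those with the part $u_R$ by $\beta$. This yields
\begin{equation}\label{eq:phi}
\begin{gathered}
\norm{\phi(z)-\phi(z')}\le Cv\av{z-z'},\qquad \norm{[\phi(z),A_t]}\le C(\gamma+v\beta),\\
\norm{[\phi(z)-\phi(z'),A_t]}\le C\av{z-z'}(\gamma+\beta).
\end{gathered}
\end{equation}
The last bound has no factor $v$, since it involves $\nabla^2u_R$ rather than $\nabla u_R$.

With $f=w^R(z-\cdot)-w^R(z'-\cdot)$ we have
\[
a^*(x)\big(\phi(z)-\phi(z')\big)a(y)=\big(\phi(z)-\phi(z')\big)T(x,y)-\int f(x')P(x',x)T(x',y)\dd x' .
\]
Since $f$ is bounded in $L^1+L^\infty$, we have $\int|f(x')P(x',x)|\av{x'-x}\dd x'\le C$. Taking the commutator with $A_t$, we conclude that
\begin{equation}\label{eq:key}
\norm{\big[a^*(x)\big(\phi(z)-\phi(z')\big)a(y),A_t\big]-\big(\phi(z)-\phi(z')\big)F_t(x,y)}\le C\big(\av{z-z'}+\av{x-y}\big)(\gamma+\beta).
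\end{equation}

\medskip
\noindent\textbf{Step 2: bound on $\gamma$.} By~\eqref{eq:Jacobi}, \eqref{eq:TH} and~\eqref{eq:key}, $F_t$ solves~\eqref{eq:transport} on $\T\times\T$, with
\begin{gather*}
\PP\big((x,y),(x',y')\big)=P(x',x)P(y,y'),\qquad \Phi(x,y)=\phi(y)-\phi(x),\\
\norm{\Sigma_t(x,y)}\le C\av{x-y}(\gamma+\beta).
\end{gather*}
For $\lambda\ge1$ to be chosen, let
\[
m(t)=\sup_{x_0,y_0}\frac{|F_t|_{(x_0,y_0)}}{\av{x_0-y_0}} .
\]
Integrating the weight in dimension four, we find $m(0)\le C\lambda^2\alpha(A)$ and $|\Sigma_t|_{(x_0,y_0)}\le C\lambda^3\av{x_0-y_0}(\gamma+\beta)$. Lemma~\ref{lem:transport} gives $\gamma\le Cm$ and
\begin{equation}\label{eq:m}
m(t)\le m(0)+C\int_0^t\left(\Big(\frac v\lambda+\lambda^3\Big)m+\lambda^3\beta\right)\dd s .
\end{equation}

\medskip
\noindent\textbf{Step 3: bound on $\beta$.} Let $f\in W^{1,1}(\T)$ be real. Integrating~\eqref{eq:TH} at $x=y$ against $f$ produces, between $a^*$ and $a$, the kernel of $P(fP\phi-\phi Pf)P$. For scalar multiplication operators $f$ and $\phi$,
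\[
P(fP\phi-\phi Pf)P=P(\phi Qf-fQ\phi)P=P\big([P,\phi][f,P]-[P,f][\phi,P]\big)P .
\]
This identity is linear in $\phi$, so it also holds for operator-valued $\phi$. Thus
\begin{multline*}
[\rho(f),H^R]=\iiint P(x,z)P(z,y)\,a^*(x)\Big\{\big(f(z)-f(y)\big)\big(\phi(z)-\phi(x)\big)\\
-\big(f(z)-f(x)\big)\big(\phi(z)-\phi(y)\big)\Big\}a(y)\dd x\dd y\dd z .
\end{multline*}
We commute with $A_t$ and apply~\eqref{eq:key} and the first bound in~\eqref{eq:phi}. The polynomial weights are absorbed by~\eqref{eq:P}, and~\eqref{eq:BV} gives
\[
\norm{\big[[\rho(f),H^R],A_t\big]}\le C(v\gamma+\beta)\norm{\nabla f}_1 .
\]
The first term on the right of~\eqref{eq:Jacobi} generates a unitary conjugation. Hence
\begin{equation}\label{eq:beta}
\beta(A_t)\le\beta(A)+C\int_0^t(vm+\beta)\dd s .
\end{equation}

\medskip
\noindent\textbf{Step 4: choice of the averaging length.} Take $\lambda=v^{1/5}$ and $\mu=\beta+v^{1/5}m$. Then~\eqref{eq:m} and~\eqref{eq:beta} give $\mu(t)\le\mu(0)+Cv^{4/5}\int_0^t\mu$, so that
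\begin{equation}\label{eq:mu}
\gamma+\beta\le C\mu(t)\le Cv^{3/5}e^{Cv^{4/5}t}\Lip A .
\end{equation}

\medskip
\noindent\textbf{Step 5: bound on $\alpha$.} By~\eqref{eq:Jacobi} and~\eqref{eq:aH}, the function $\widetilde F_t(x)=[a(x),A_t]$ solves~\eqref{eq:transport} on $\T$, with $\PP=P$, $\Phi=\phi$ and
\begin{equation}\label{eq:charged}
\Sigma_t(x)=i\int P(x,y)[\phi(y),A_t]a(y)\dd y .
\end{equation}
By~\eqref{eq:phi}, $\norm{\Sigma_t(x)}\le Cv\mu(t)$. We apply Lemma~\ref{lem:transport}, this time with $\lambda=v$, and then Gr\"onwall's lemma. This gives
\[
\alpha(A_t)\le Ce^{Ct}\left(v\,\alpha(A)+v^2\int_0^t\mu(s)\dd s\right).
\]
We insert~\eqref{eq:mu}, and absorb the powers of $v$ and $t$ in the exponential.
\end{proof}

\subsection{Application: proofs of Theorems~\ref{th:main} and~\ref{th:thermo}}

We first combine the source estimate with the stability estimate.

\begin{corollary}[\textbf{Comparison with the truncated flow}]\label{cor:comp}\mbox{}\\
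Let $\Gamma$ be admissible, $0\le\kappa\le1$, $R\ge e$ and $A\in\fA$. Then
\[
\abs{\Tr[A\Gamma_\kappa(t)]-\Tr[\tau_t^R(A)\Gamma]}\le\left(\kappa^{1/2}+R^{-1/2}\right)e^{C(1+|t|)v^{4/5}}L^2\Lip A .
\]
\end{corollary}

\begin{proof}
Let $\kappa>0$. The form domain of $H$ is that of $K$. It is preserved by the dynamics and by the elements of $\fA$. We may therefore differentiate:
\[
\frac{\mathrm d}{\mathrm ds}\Tr\big[\tau^R_{t-s}(A)\Gamma_\kappa(s)\big]=i\av{[H-H^R,\tau^R_{t-s}(A)]},
\]
the expectation being in the state $\Gamma_\kappa(s)$. This also holds for $\kappa=0$, because $\fA$ preserves $\bigwedge^N\hh$, where the forms of $H$ and $H_0$ agree. By Lemma~\ref{lem:energy}, Proposition~\ref{prop:source} applies with $\varepsilon=C\kappa$. We integrate in $s$, use Proposition~\ref{prop:Lip}, and absorb the factor $Cv|t|$ in the exponential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
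Let $\Lambda\subset\T$ be any translate of the square grid of spacing $L/\lfloor L\rfloor\in[1,2)$. For $x\in\Lambda$, choose $O_x\in\mathcal A(B(x,\ell))$ with $\norm{O_x}\le1$, and put $A=\sum_{x\in\Lambda}O_x^0$. Then $\Lip A\le C_\ell$ by~\eqref{eq:sum}.

In the state $\Gamma_0(t)$, the operators $\sum_xO_x$ and $A$ have the same expectation. In the state $\Gamma_\kappa(t)$, by~\eqref{eq:local} and Lemma~\ref{lem:energy}, their expectations differ by at most
\[
C_\ell\sum_{x\in\Lambda}\av{\sfh(\one_{B(x,\ell)})}^{1/2}\le C_\ell L\av{N_b}^{1/2}\le C_\ell\kappa^{1/2}L^2 .
\]
We apply Corollary~\ref{cor:comp} with $R=1/\kappa$, once to $\Gamma_\kappa(t)$ and once to $\Gamma_0(t)$. This gives
\[
\sum_{x\in\Lambda}\Tr\big[O_x\big(\Gamma_\kappa(t)-\Gamma_0(t)\big)\big]\le C_\ell\kappa^{1/2}e^{C(1+|t|)|\log\kappa|^{4/5}}L^2 .
\]
It remains to take the supremum over each $O_x$, and to integrate over the translates of $\Lambda$.
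\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:thermo}]
Fix $t$ and $O\in\mathcal A(B(0,\ell))$ with $\norm O\le1$. In this proof $C'$ denotes constants which may depend on $\ell$, $R$ and $t$.

\medskip
\noindent\textbf{Step 1: reduction to a fixed range.} The operator $A=\int O_x^0\dd x$ is an integral of grid sums, so that $\Lip A\le C_\ell$. Corollary~\ref{cor:comp} with $\kappa=0$ gives
\begin{equation}\label{eq:reduce}
\abs{\omega_{\Gamma_0^L(t)}(O)-\frac1{L^2}\int\Tr[\tau_t^R(O_x^0)\Gamma^L]\dd x}\le C_\ell R^{-1/2}e^{C(1+|t|)(\log R)^{4/5}} .
\end{equation}
The right side is independent of $L$ and tends to zero as $R\to\infty$.

\medskip
\noindent\textbf{Step 2: localization at fixed $R$.} Up to an additive constant, which does not affect $\tau^R$ on $\fA$, the potential $w^R$ is the periodization $U_L$ of
\[
U(z)=2c_0\int_0^R\frac{e^{-|z|^2/4r^2}}{4\pi r^2}\dd r .
\]
We use $U_L$ in place of $w^R$ from now on. Then $\int U_L(z)e^{|z|}\dd z\le C'$ and $\norm{\phi(y)}\le C'$. Let
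\[
\nu(s)=\sup_ye^{|y-x|}\norm{[a(y),\tau_s^R(O_x^0)]} .
\]
Equations~\eqref{eq:Jacobi} and~\eqref{eq:aH} give $\nu(s)\le\nu(0)+C'|\int_0^s\nu|$. By~\eqref{eq:local} and Gr\"onwall's lemma, $\nu(s)\le C'$ for $|s|\le|t|$.

Let $H_{x,\sigma}$ be obtained from $H^R=W_0[U_L]$ by restricting both integrals to $B(x,\sigma)$. The bound on $\nu$ implies $\norm{[H^R-H_{x,\sigma},\tau_s^R(O^0_x)]}\le C'e^{-\sigma/2}$. By Duhamel's formula,
\[
\norm{\tau_t^R(O_x^0)-e^{itH_{x,\sigma}}O_x^0e^{-itH_{x,\sigma}}}\le C'e^{-\sigma/2}.
\]
As $H_{x,\sigma}$ preserves the lowest Landau level space, we may replace $O_x^0$ by $O_x$ in the expectation of the second operator in $\Gamma^L$.

Now, in $H_{x,\sigma}$, replace $U_L$ by $U$ and $a(y)$ by $\int_{B(x,\sigma')}P_\infty(y,z)\Psi(z)\dd z$. At fixed $\sigma$, the change in norm is arbitrarily small for $\sigma'$ large and then $L$ large, uniformly in $x$. Since $P_\infty$ commutes with magnetic translations, the new operator is the translate $H'_x$ of a local observable $H'$ which is independent of $L$.

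Put $O'=e^{itH'}Oe^{-itH'}$. Given $\eta>0$, we have shown that $\sigma$ and $\sigma'$ can be chosen, independently of the states, so that for large $L$
\[
\abs{\frac1{L^2}\int\Tr[\tau_t^R(O_x^0)\Gamma^L]\dd x-\omega_{\Gamma^L}(O')}\le\eta .
\]

\medskip
\noindent\textbf{Step 3: conclusion.} Choose $R$ so that the right side of~\eqref{eq:reduce} is at most $\eta$. Since $O'$ is local,
\[
\limsup_{L\to\infty}\abs{\omega_{\Gamma_0^L(t)}(O)-\omega(O')}\le2\eta .
\]
As $\eta$ is arbitrary, the limit $\omega_t(O)$ exists and is determined by $\omega$. The statement on $\Gamma^L_{\kappa_L}(t)$ then follows from Theorem~\ref{th:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADHH} D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, \emph{A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems}, Comm. Math. Phys. 354 (2017).

\bibitem{BDN} S. Bachmann and G. De Nittis, \emph{Lieb--Robinson bounds in the continuum via localized frames}, arXiv:2406.15670.

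\bibitem{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973).

\bibitem{DN1} G. De Nittis, \emph{Interacting framework for the free magnetic dynamics}, arXiv:2611.25285.

\bibitem{DN2} G. De Nittis, \emph{Perturbed free magnetic dynamics}, arXiv:2612.14099.

\bibitem{DMRS} G. De Palma, M. Marvian, C. Rouz\'e and D. Stilck Fran\c{c}a, \emph{Limitations of variational quantum algorithms: a quantum optimal transport approach}, arXiv:2204.03455.

\bibitem{DMTL} G. De Palma, M. Marvian, D. Trevisan and S. Lloyd, \emph{The quantum Wasserstein distance of order 1}, arXiv:2009.04469.

\bibitem{Dob} R. L. Dobrushin, \emph{Vlasov equations}, Funct. Anal. Appl. 13 (1979).

\bibitem{DL} F. J. Dyson and A. Lenard, \emph{Stability of matter I}, J. Math. Phys. 8 (1967).

\bibitem{FL} C. Fefferman and R. de la Llave, \emph{Relativistic stability of matter I}, Rev. Mat. Iberoamericana 2 (1986).

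\bibitem{GNRS} M. Gebert, B. Nachtergaele, J. Reschke and R. Sims, \emph{Lieb--Robinson bounds and strongly continuous dynamics for a class of many-body fermion systems in $\R^d$}, arXiv:1912.12552.

\bibitem{GMP} S. M. Girvin, A. H. MacDonald and P. M. Platzman, \emph{Magneto-roton theory of collective excitations in the fractional quantum Hall effect}, Phys. Rev. B 33 (1986).

\bibitem{GYSH} Z. Gong, N. Yoshioka, N. Shibata and R. Hamazaki, \emph{Error bounds for constrained dynamics in gapped quantum systems: rigorous results and generalizations}, arXiv:2001.03421.

\bibitem{HLS} B. Hinrichs, M. Lemm and O. Siebert, \emph{On Lieb--Robinson bounds for a class of continuum fermions}, Ann. Henri Poincar\'e 26 (2025).

\bibitem{Jain} J. K. Jain, \emph{Composite fermions}, Cambridge University Press, 2007.

\bibitem{Lau} R. B. Laughlin, \emph{Anomalous quantum Hall effect: an incompressible quantum fluid with fractionally charged excitations}, Phys. Rev. Lett. 50 (1983).

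\bibitem{LLS} M. Lemm, H. Lu and H. P. Singh, \emph{Lieb--Robinson bound for one-dimensional continuum fermions}, arXiv:2611.11655.

\bibitem{LS} M. Lewin and R. Seiringer, \emph{Strongly correlated phases in rapidly rotating Bose gases}, J. Stat. Phys. 137 (2009).

\bibitem{LR} E. H. Lieb and D. W. Robinson, \emph{The finite group velocity of quantum spin systems}, Comm. Math. Phys. 28 (1972).

\bibitem{LSY} E. H. Lieb, J. P. Solovej and J. Yngvason, \emph{Ground states of large quantum dots in magnetic fields}, Phys. Rev. B 51 (1995).

\bibitem{LuS} D. Lundholm and J. P. Solovej, \emph{Hardy and Lieb--Thirring inequalities for anyons}, Comm. Math. Phys. 322 (2013).

\bibitem{PR} D. P\'erice and N. Rougerie, \emph{Gyrokinetic limit of the 2D Hartree equation in a large magnetic field}, arXiv preprint (2024).

\bibitem{PN} M. R. Peterson and C. Nayak, \emph{More realistic Hamiltonians for the fractional quantum Hall regime in GaAs and graphene}, arXiv:1303.1541.

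\bibitem{SY} R. Seiringer and J. Yngvason, \emph{Emergence of Haldane pseudo-potentials in systems with short-range interactions}, J. Stat. Phys. 181 (2020).

\bibitem{SR} S. H. Simon and E. H. Rezayi, \emph{Landau level mixing in the perturbative limit}, Phys. Rev. B 87 (2013), 155426.

\bibitem{SM} I. Sodemann and A. H. MacDonald, \emph{Landau level mixing and the fractional quantum Hall effect}, Phys. Rev. B 87 (2013), 245425.

\bibitem{TW} S. Teufel and T. Wessel, \emph{Lieb--Robinson bounds, automorphic equivalence and LPPL for long-range interacting fermions}, arXiv:2507.03319.

\bibitem{YL} C. Yin and A. Lucas, \emph{Prethermalization and the local robustness of gapped systems}, arXiv:2209.11242.

\end{thebibliography}

\end{document}
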